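\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\RatCurves}{RatCurves}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title{Chains of minimal rational curves and secant defects}
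\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hwang and Kebekus bounded the dimension of the locus of length-$k$ chains of minimal rational curves from below, using the higher secants of the variety of minimal rational tangents. They showed that the bound is exact for chains of two lines. We show that it is exact for chains of any two minimal rational curves, and for chains of every length whenever the variety of minimal rational tangents has positive secant defect. In general, we improve the bound by a term computed from a Lie bracket. For each $k\geq 3$ the original bound can be strict although the variety of minimal rational tangents is smooth and nondegenerate. For $k\geq 4$ this happens for lines on Fano manifolds of Picard number one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a uniruled projective manifold $X$, the chains of $k$ minimal rational curves that start at a general point $x$ sweep out a variety of some dimension $d_k$. These numbers determine how many curves are needed to join two general points. Let $\cC_x$ be the variety of minimal rational tangents, let $p=\dim\cC_x$, and let $s_k$ be the dimension of the set of sums of $k$ vectors in the cone over $\cC_x$. Hwang and Kebekus \cite{HK} proved that
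$$
s_k\leq d_k\leq k(p+1).
$$
This computes $d_k$ if $s_k=\min\{\dim X,k(p+1)\}$. They also proved that $d_2=s_2$ if the curves are lines, checked $d_k=s_k$ for Hermitian symmetric spaces, and observed that $d_3>s_3$ for homogeneous contact manifolds, where $\cC_x$ is linearly degenerate. Their results are surveyed in \cite{KS}, and Watanabe \cite{Wa1,Wa2} used them in computing and bounding lengths of chains on Fano manifolds. We know of no later general result on the equality $d_k=s_k$.

The goal of this paper is to compute $d_k$ in the presence of secant defects. Theorem~\ref{thm:main} states that $d_2=s_2$ always, and that
$$
s_2<2(p+1)\quad\Longrightarrow\quad d_k=s_k\ \text{ for all }k.
$$
The curves need not be lines, and $\cC_x$ is not assumed to be smooth or nondegenerate. Theorem~\ref{thm:bracket} gives an improved lower bound with no assumption on defects, together with a criterion for equality. One might hope that $d_k=s_k$ holds whenever $\cC_x$ is nondegenerate. Theorem~\ref{thm:sharp} disproves this, even for lines on Fano manifolds of Picard number one.

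Our main tool is the Lie bracket of two fields of minimal rational tangents, taken modulo the tangent space of the secant variety. It refines the Frobenius tensor of the span of $\cC_x$, which was studied by Hwang and Mok, see \cite{HM} and \cite[sect.~2]{Hw01}. We express the bracket through lifts of the curves to the cotangent bundle. These lifts are the familiar minimal sections, see for instance \cite{OSW}. If the secant defect is positive, a chain of two curves moves with fixed ends, and the bracket becomes a section of a negative line bundle. A related computation, for a constant skew form along the fibers of the addition map, appears in \cite{JL}.

\section{Loci of chains of rational curves}

\subsection{Setup and definitions}

We work over $\CC$ and write $\P(V)$ for the space of lines in $V$. Our standing assumption is that of \cite[Assumption~2.1]{HK}.

\begin{assumption}\label{ass}
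$X$ is a projective manifold of dimension $n$, and $\cK$ is a dominating irreducible component of $\RatCurves^n(X)$. For general $x\in X$, the family $\cK_x$ of members through $x$ is compact and irreducible.
\end{assumption}

Put $p=\dim\cK_x=-K_X\cdot C-2$, where $C\in\cK$. For general $x$, set $\loc^0(x)=\{x\}$, and let $\loc^{k}(x)$ be the closure of the union of the general $\cK$-curves through general points of $\loc^{k-1}(x)$. Its dimension $d_k$ is the $k$-th \emph{spanning dimension}. The least $k$ with $d_k=n$, if there is one, is the \emph{length} of $X$. The projectivized tangent cone of $\loc^k(x)$ at $x$ is denoted by $\cC^k_x\subset\P(T_xX)$. It has pure dimension $d_k-1$.

\subsection{The secant bound}

The variety of minimal rational tangents $\cC_x\subset\P(T_xX)$ is the closure of the set of tangent directions at $x$ of general members of $\cK_x$. It is irreducible of dimension $p$. Let $\hC_x$ be its affine cone, and let $\Sigma^k_x$ be the closure of the image of the addition map
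$$
\alpha_k:\hC_x\times\dots\times\hC_x\to T_xX,\qquad (z_1,\dots,z_k)\mapsto z_1+\dots+z_k .
$$
Thus $\Sigma^k_x$ is the cone over the secant variety $S^{k-1}\cC_x$. We put
$$
s_k=\dim\Sigma^k_x=\dim S^{k-1}\cC_x+1 .
$$
The \emph{secant defect} of $\cC_x$ is $\delta=2(p+1)-s_2$.

\begin{fact}[{\cite[Prop.~2.4, Thms.~3.12 and 3.14]{HK}}]\label{fact:HK}
We have $S^{k-1}\cC_x\subset\cC_x^k$ and $s_k\leq d_k\leq k(p+1)$. If the $\cK$-curves are lines in some projective embedding of $X$, then $S^1\cC_x=\cC^2_x$.
\end{fact}

\section{Statement of the main results}

\subsection{The secant bracket}

A member of $\cK$ with normalization $f:\P^1\to X$ is \emph{standard} if
$$
f^*T_X\cong\mathcal O(2)\oplus\mathcal O(1)^{\oplus p}\oplus\mathcal O^{\oplus n-p-1}.
$$
Standard curves form a dense open subset of $\cK$ \cite[sect.~1.2]{Hw01}. Let $\mathcal H$ be the smooth irreducible variety of their parametrizations $f$. A dot denotes the derivative with respect to an affine coordinate $t$ on $\P^1$.

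Let $\hC\subset T_X$ be the closure of the image of $f\mapsto\dot f(0)$. Its fiber over a general point $x$ is $\hC_x$. By generic smoothness, $\hC$ has a smooth dense open subset, stable under scaling, over which $\mathcal H\to\hC$ is smooth and surjective. We call its elements \emph{good}. At a good vector $z\in T_xX$ the map $\hC\to X$ is smooth, and we write $T_z\subset T_xX$ for the tangent space of its fiber.

\begin{rem}\label{rem:normal}
Choose local coordinates near $x$, and let $D_w$ be the derivative in the direction $w$. Suppose that a subvariety $Z\subset T_X$ is smooth over $X$ at $z\in T_xX$. If $(w,w')$ is tangent to $Z$ at $z$, then the class of $w'$ modulo the tangent space of the fiber $Z_x$ depends only on $w$. This applies in particular to $w'=D_wv$, where $v$ is any local section of $Z$ through $z$.
\end{rem}

\begin{defn}
Let $z_1,z_2\in\hC_x$ be good, and let $v_1,v_2$ be local holomorphic sections of $\hC\to X$ through them. The \emph{secant bracket} is
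$$
\beta(z_1,z_2)=[v_1,v_2](x)\ \in\ T_xX/(T_{z_1}+T_{z_2}).
$$
For $k\geq2$, we write $\beta_k=0$ if $\beta(z_1,z_2)$ vanishes modulo $T_{z_1}+\dots+T_{z_k}$ for general $x$ and general $z_1,\dots,z_k\in\hC_x$.
\end{defn}

Since $[v_1,v_2](x)=D_{z_1}v_2-D_{z_2}v_1$, Remark~\ref{rem:normal} shows that $\beta$ is well defined and depends algebraically on $(z_1,z_2)$. It is skew, and homogeneous of degree one in each argument. If $\beta_2=0$, then $\beta_k=0$ for all $k$.

Let $w\in\Sigma^k_x$ be general. By generic smoothness, that is, by Terracini's lemma, there is a dense open subset $F_w\subset\alpha_k^{-1}(w)$ defined by the conditions that all $z_i$ are good and $\sum T_{z_i}=T_w\Sigma^k_x$. Define
$$
\Phi_w:F_w\to T_xX/T_w\Sigma^k_x,\qquad \Phi_w(z_1,\dots,z_k)=\sum_{i<j}\beta(z_i,z_j),
$$
and put $b_k=\dim\Phi_w(F_w)$.

\subsection{Main results}

In the first two theorems, Assumption~\ref{ass} is in force and $x$ is general. The dual of a reducible projective variety means the union of the duals of its components.

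\begin{thm}\label{thm:main}
We always have $d_2=s_2$. If $\delta>0$, then for every $k\geq2$
$$
d_k=\dim S^{k-1}\cC_x+1 .
$$
In this case $S^{k-1}\cC_x$ is an irreducible component of $\cC^k_x$, and the two have the same dual variety.
\end{thm}

So if $\delta>0$, the length of $X$ is the least $k$ with $S^{k-1}\cC_x=\P(T_xX)$. The hypothesis is automatic when $-K_X\cdot C>n/2+1$.

\begin{thm}\label{thm:bracket}
Let $k\geq2$.
\begin{enumerate}
\item We have $d_k\geq s_k+b_k$.
\item If $\beta_k=0$, then $d_k=s_k$, the variety $S^{k-1}\cC_x$ is a component of $\cC^k_x$, and the two have the same dual variety.
\item If the general fiber of $\alpha_k$ is irreducible, then $d_k=s_k$ if and only if $\beta_k=0$.
\end{enumerate}
\end{thm}

The next result shows that the hypothesis $\delta>0$ can be replaced neither by nondegeneracy nor by a defect that first appears for a higher secant variety. It also shows that the two cones in Theorem~\ref{thm:main} need not be equal.

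\begin{thm}\label{thm:sharp}
There are pairs $(X,\cK)$ satisfying Assumption~\ref{ass} of each of the following kinds.
\begin{enumerate}
\item For any given $k\geq3$: the variety $\cC_x$ is smooth and nondegenerate, $s_{k-1}=(k-1)(p+1)$, and $d_k>s_k$.
\item For any given $k\geq4$: in addition to (1), $X$ is a Fano manifold of Picard number one, $\cK$ is its family of lines, and $d_k-s_k$ is as large as we please. The length of $X$ is at most $2k-3$, although $s_j<n$ for all $j<\binom k2$.
\item We have $\delta>0$, and $\cC^3_x$ is the union of the quartic hypersurface $S^2\cC_x$ and a hyperplane.
\end{enumerate}
\end{thm}

\begin{rem}
Every smooth irreducible $Z\subsetneq\P^{n-1}$ is the variety of minimal rational tangents of the blow-up of $\P^n$ along $Z$, for the family of lines that meet $Z$, see \cite{Hw10}. There $\loc^k(x)$ is the closure of $x+\Sigma^k_x\subset\CC^n$, so $d_k=s_k$. Hence for $k\geq3$ the embedded variety $\cC_x$ does not determine $d_k$, even if it is smooth and nondegenerate.

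We do not know whether (1) can occur for $k=3$ in Picard number one, or whether $\delta>0$ forces $\cC^k_x=S^{k-1}\cC_x$ when the curves are lines.
\end{rem}

\section{Facts used in the proof of Theorems~\ref{thm:main} and \ref{thm:bracket}}

\subsection{Transport along standard curves}

We use the deformation theory of \cite[II.2 and II.3]{Ko}. Let $\pi:U\to\cK$ be the universal $\P^1$-bundle and $\iota:U\to X$ the evaluation map. There is a dense open set $X^\circ\subset X$ such that all $\cK$-curves meeting $X^\circ$ are free, and $\iota$ is smooth over $X^\circ$ with compact irreducible fibers. Irreducibility holds because $\iota^{-1}(x)\to\cK_x$ is birational for general $x$. Let $U^\circ\subset\iota^{-1}(X^\circ)$ be the set of points on standard curves.

Let $C$ be a standard curve with normalization $f$. The quotient of $f^*T_X$ by its positive part $\mathcal O(2)\oplus\mathcal O(1)^{\oplus p}$ is a trivial bundle $Q_C\otimes\mathcal O$. Each $u\in\pi^{-1}(C)$ therefore gives a surjection
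$$
q_u:T_{\iota(u)}X\to Q_C ,
$$
whose kernel we call $T_u$. The sections of $f^*\Omega_X$ are exactly the maps $u\mapsto\lambda\circ q_u$ with $\lambda\in Q_C^\vee$. If the velocity $z$ at $u$ is good, then $T_z=T_u$. Indeed, both consist of the derivatives at $u$ of the sections of $f^*T_X$ that vanish at $u$.

Let $u,u'\in\pi^{-1}(C)$. The \emph{transport} of a subspace $P\subset T_{\iota(u)}X$ from $u$ to $u'$ is the subspace $q_{u'}^{-1}(q_u(P))\subset T_{\iota(u')}X$.

\subsection{Tangent spaces to loci of chains}

Let $\Ch_k$ be the variety of tuples $(u_1,u_1',\dots,u_k,u_k')$ in $U^\circ$ with $\pi(u_i)=\pi(u_i')$ and $\iota(u_i')=\iota(u_{i+1})$. Put $x_0=\iota(u_1)$ and $x_i=\iota(u_i')$. Being a tower of smooth maps with irreducible fibers over $X$, the variety $\Ch_k$ is smooth and irreducible of dimension $n+k(p+1)$.

Let $R_k$ be the closure of the image of $\ev=(x_0,x_k):\Ch_k\to X\times X$. The fiber of $R_k$ over a general $x_0$ is $\loc^k(x_0)$, so $\dim R_k=n+d_k$. Chains with $u_i=u_i'$ for all $i$ are called \emph{stars}. They form a smooth irreducible subvariety $\St_k\subset\Ch_k$.

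\begin{lem}\label{lem:tangent}
At a chain with $u_i\neq u_i'$ for all $i$, the image of $d\ev$ consists of the pairs $(w_0,w_k)$ that can be completed to a sequence $w_i\in T_{x_i}X$ with
$$
q_{u_i}(w_{i-1})=q_{u_i'}(w_i)\qquad(1\leq i\leq k).
$$
For a general chain, $T_{x_k}\loc^k(x_0)$ is therefore obtained by transporting the zero subspace successively along the $k$ curves.
\end{lem}

\begin{proof}
Deformations of a standard curve $f$ are unobstructed. The infinitesimal motions of two distinct marked points are thus the pairs of values of sections of $f^*T_X$. Sections of the positive part take arbitrary values at two points, and sections of the quotient are constant. This proves the first assertion for $k=1$. The general case follows by taking fiber products, and the second assertion follows by generic smoothness.
\end{proof}

\subsection{Differential forms along standard curves}

A section of $f^*\Omega_X$ is a lift of $f$ to $T^*X$. Let $\omega$ be the canonical symplectic form of $T^*X$.

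\begin{lem}\label{lem:adjoint}
Let $f_1,f_2\in\mathcal H$ have good velocities $z_i=\dot f_i(0)\in T_xX$, and let $v_i$ be a local section of $\hC$ through $z_i$.
\begin{enumerate}
\item If $q_t$ denotes the quotient map at the point $t$ of $f_1$, then
$$
\frac{d}{dt}\Big|_{t=0}\,q_t\big(v_2(f_1(t))\big)=q_0\big([v_1,v_2](x)\big).
$$
\item Let $\xi_i\in H^0(f_i^*\Omega_X)$, $i=1,2$, have the same value $\xi\in T^*_xX$ at $t=0$. Then the value of $\omega$ on the velocities of these two lifts at $t=0$ is $\xi(\beta(z_1,z_2))$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in local coordinates. We claim that every $\xi_i\in H^0(f_i^*\Omega_X)$ satisfies the adjoint equation
\begin{equation}\label{eq:adjoint}
\dot\xi_i(0)(w)=-\xi_i(0)(D_wv_i)\qquad\text{for all }w\in T_xX.
\end{equation}
Choose $J\in H^0(f_i^*T_X)=T_{f_i}\mathcal H$ with $J(0)=w$. The function $\xi_i(J)$ on $\P^1$ is constant, so $\dot\xi_i(0)(w)=-\xi_i(0)(\dot J(0))$. The vector $(w,\dot J(0))$ is tangent to $\hC$ at $z_i$. By Remark~\ref{rem:normal}, $\dot J(0)-D_wv_i$ lies in $T_{z_i}$, on which $\xi_i(0)$ vanishes. This proves \eqref{eq:adjoint}.

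It follows that the derivative of $\xi_1(t)(v_2(f_1(t)))$ at $0$ is $\xi_1(0)(D_{z_1}v_2-D_{z_2}v_1)$. Taking $\xi_1=\lambda\circ q_t$ for all $\lambda$ gives (1). The value of $\omega$ in (2) is $\dot\xi_1(0)(z_2)-\dot\xi_2(0)(z_1)$, which by \eqref{eq:adjoint} equals $\xi(D_{z_1}v_2-D_{z_2}v_1)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:bracket}}

\subsection{Proof of Theorem~\ref{thm:main}}

Consider a general chain of length two. By Lemma~\ref{lem:tangent}, $T_{x_2}\loc^2(x_0)$ is the transport of $T_{u_1'}$ from $u_2$ to $u_2'$. Its dimension is $\dim(T_{u_1'}+T_{u_2})$. Since $(u_1',u_2)$ is a general point of $U^\circ\times_XU^\circ$, this number is $s_2$. Hence $d_2=s_2$.

The remaining assertions follow from Theorem~\ref{thm:bracket}(2), which is proved independently below, and from the next proposition.

\begin{prop}\label{prop:vanish}
If $\delta>0$, then $\beta_2=0$.
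\end{prop}

\begin{proof}
Let $c=(u_1,u_1',u_2,u_2')$ be a general chain, and let $z_1,z_2\in T_{x_1}X$ be velocities at $u_1'$ and $u_2$. Let $\xi\in T^*_{x_1}X$ vanish on $T_{z_1}+T_{z_2}$. We must show that $\xi(\beta(z_1,z_2))=0$.

\subsubsection*{Step 1: Moving the chain with fixed ends}
The chains in $(U\times_\cK U)\times_X(U\times_\cK U)$ with ends $x_0$ and $x_2$ form a compact variety, because $\iota^{-1}(x_0)$ and $\iota^{-1}(x_2)$ are compact. Its dimension at $c$ is $2(p+1)-d_2=\delta>0$. Choose a nonconstant map $b\mapsto c_b$ from a smooth connected projective curve $B$ to this variety, with $c_{b_0}=c$.

For $i=1,2$, the $i$-th curves of the chains form a ruled surface $S_i\to B$ with a map $F_i:S_i\to X$. This surface has a section $e_i$ that marks the fixed end, and a section $m_i$ that marks the node. Thus
$$
F_1(e_1)=x_0,\qquad F_2(e_2)=x_2,\qquad F_1\circ m_1=F_2\circ m_2=:g .
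$$
Every fiber of $S_i$ is a free curve, since $x_0,x_2\in X^\circ$. By bend-and-break, only finitely many $\cK$-curves join $x_1$ to $x_0$, and only finitely many join $x_1$ to $x_2$. So $g:B\to X$ is not constant.

\subsubsection*{Step 2: Positivity at the node}
Let $H$ be an ample divisor on $X$, of degree $h$ on $\cK$-curves. Both $F_i^*H-hm_i$ and $m_i-e_i$ have degree zero on the fibers of $S_i$. They are therefore numerically multiples of a fiber, and their product vanishes. As $F_i^*H\cdot e_i=0$ and $m_i\neq e_i$, we obtain
$$
m_i^2=m_i\cdot e_i+\frac{\deg g^*H}{h}>0 .
$$
So the line bundles $L_i=m_i^*T_{S_i/B}$ have positive degree.

\subsubsection*{Step 3: Extending the covector}
The covector $\xi$ extends to a section of the pull-back of $\Omega_X$ on each curve of $c$. Let $\eta_1\in T^*_{x_0}X$ and $\eta_2\in T^*_{x_2}X$ be the values at the two ends. By Lemma~\ref{lem:tangent}, $(-\eta_1,\eta_2)$ annihilates the image of $d\ev$ at $c$. Since $c$ is general, this image is $T_{(x_0,x_2)}R_2$.

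For $b$ in a dense open set $B^\circ\subset B$, the chain $c_b$ lies in $\Ch_2$ and has distinct marked points on each curve. The image of $d\ev$ at $c_b$ lies in $T_{(x_0,x_2)}R_2$, so it is again annihilated by $(-\eta_1,\eta_2)$. Apply Lemma~\ref{lem:tangent} at $c_b$. Taking $w_1=0$ shows that $\eta_i$ vanishes on the positive part at $e_i(b)$. Hence $\eta_i$ extends uniquely to a section $\xi_i$ of $F_i^*\Omega_X$ over $S_i|_{B^\circ}$. Taking $w_1$ arbitrary then gives
\begin{equation}\label{eq:match}
\xi_1\circ m_1=\xi_2\circ m_2 .
\end{equation}

We claim that $\xi_i$ is regular on all of $S_i$. Suppose it has a pole of order $r>0$ along the fiber over $b$, and let $s$ be a local parameter of $B$ at $b$. Then $s^r\xi_i$ restricts to a nonzero section on that fiber. This section vanishes at $e_i(b)$, because $\xi_i\circ e_i=\eta_i$ is constant. But the fiber is a free curve, so the pull-back of $\Omega_X$ to it is a sum of line bundles of degree $\leq0$. This is a contradiction. By continuity, \eqref{eq:match} now holds on all of $B$.

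\subsubsection*{Step 4: End of proof}
The sections $\xi_i$ are morphisms $S_i\to T^*X$ that agree along the node. Evaluating $\omega$ on their derivatives along the fibers gives a homomorphism
$$
L_1\otimes L_2\to\mathcal O_B .
$$
It is zero by Step~2. By Lemma~\ref{lem:adjoint}(2), its value at $b_0$ is $\xi(\beta(z_1,z_2))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bracket}(1)}

Let $z_1,\dots,z_k\in\hC_x$ be general, with sum $w$, and choose coordinates centered at $x$. Since $z_i$ is good, there is a holomorphic family of curves
$$
f_i(y,\zeta_i;t)=y+t\,v_i(y,\zeta_i)+\tfrac12t^2a_i(y,\zeta_i)+O(t^3)
$$
in $\mathcal H$ such that $(y,\zeta_i)\mapsto v_i(y,\zeta_i)$ is a chart of $\hC$ at $z_i$. Here $y$ is near $x$ and $\zeta_i$ is near $0\in\CC^{p+1}$. For fixed $\zeta_i$, we view $v_i$ as a vector field. The arc $t\mapsto(f_i,\dot f_i)$ lies in $\hC$, so Remark~\ref{rem:normal} gives $a_i\equiv D_{v_i}v_i$ modulo $T_{v_i}$.

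Put $x_0=x$ and $x_i=f_i(x_{i-1},\zeta_i;t)$. Then $x_k\in\loc^k(x)$, and
$$
x_k=t\,\alpha(\zeta)+t^2\gamma(\zeta)+O(t^3),\qquad
\alpha=\sum_iv_i,\qquad \gamma=\sum_{i<j}D_{v_i}v_j+\tfrac12\sum_ia_i ,
$$
where all terms are evaluated at $x$. On the fiber $\alpha^{-1}(w)$, which is an open piece of $F_w$, we find
$$
\gamma\equiv\tfrac12\sum_{i<j}[v_i,v_j]+\tfrac12D_w\Big(\sum_jv_j\Big)\pmod{T_w\Sigma^k_x}.
$$
The field $\sum v_j$ is a section through $w$ of the total family $\Sigma^k\subset T_X$ of the varieties $\Sigma^k_y$. This family is smooth over $X$ at its general point $w$. By Remark~\ref{rem:normal}, the class of the last term does not depend on $\zeta$. So $\gamma\equiv\frac12\Phi_w+\text{const}$ on $\alpha^{-1}(w)$.

The differential of $\zeta\mapsto x_k/t$ at $0$ is $M_t=d\alpha+t\,d\gamma+O(t^2)$. The map $d\alpha$ has rank $s_k$. We have just seen that $d\gamma$ induces a map $\ker d\alpha\to\operatorname{coker}d\alpha$ of rank $b_k$. Choose $s_k$ vectors $e_i$ with independent images under $d\alpha$. Choose $b_k$ vectors $e_j'\in\ker d\alpha$ whose images under $d\gamma$ are independent in $\operatorname{coker}d\alpha$. As $t\to0$, the vectors $M_te_i$ and $t^{-1}M_te_j'$ converge to independent vectors. Hence $d_k\geq\operatorname{rank}M_t\geq s_k+b_k$ for small $t\neq0$. \qed

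\subsection{Proof of Theorem~\ref{thm:bracket}(2)}

For a general star $\sigma=(u_1,\dots,u_k)$, the space $P(\sigma)=\sum T_{u_i}$ has dimension $s_k$. Define irreducible varieties
$$
\cG=\overline{\{P(\sigma)\}}\subset\Gr(s_k,T_X),\qquad
\cI=\overline{\{(P(\sigma),u_1)\}}\subset\cG\times_XU^\circ,
$$
where $\sigma$ runs over the general stars. Every $(P,u)\in\cI$ satisfies $T_u\subset P$. For general $x$, the fiber $\cG_x$ is the closure of the set of tangent spaces of $\Sigma^k_x$ at its smooth points.

\subsubsection*{Step 1: The variety $\cI$ is stable under transport}
Fix a general curve $C\in\cK$. Let $A$ be the irreducible variety of tuples $(u,z_2,\dots,z_k)$, where $u$ runs over a dense open subset of $\pi^{-1}(C)$ and the $z_i\in\hC_{\iota(u)}$ are good. Consider
$$
\psi:A\to Q_C,\qquad \psi(u,z_2,\dots,z_k)=q_u(z_2+\dots+z_k),
$$
and let $S$ be the closure of its image.

Take a general point of $A$, and parametrize $C$ by a map $f$ with $u$ at $t=0$. Put $z_1=\dot f(0)$ and $P=\sum_{i=1}^kT_{z_i}$, and choose local sections $v_i$ of $\hC$ through the $z_i$. The directions in $A$ that keep $u$ fixed are mapped by $d\psi$ onto $q_u(P)$. A complementary direction is given by the arc $(t,v_2(f(t)),\dots,v_k(f(t)))$. By Lemma~\ref{lem:adjoint}(1), it is mapped to $\sum_{i\geq2}q_u([v_1,v_i])$. This vector lies in $q_u(P)$, because $\beta_k=0$.

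It follows that $q_u(P)$ is the tangent space of $S$ at the image point, and that $(u,\psi):A\to\pi^{-1}(C)\times S$ is dominant. Hence
$$
\big(q_u^{-1}(T_yS),\,u\big)\in\cI
$$
for general $(u,y)\in\pi^{-1}(C)\times S$. Since $\cI$ is closed, this holds for all $u\in\pi^{-1}(C)\cap U^\circ$ and all smooth points $y\in S$. For fixed $y$, these subspaces are transports of one another. As $C$, $u$ and $y$ vary, the pairs above are dense in $\cI$. We conclude that if $(P,u)\in\cI$ and $P'$ is the transport of $P$ from $u$ to $u'\in U^\circ$, then $(P',u')\in\cI$. In particular, $P'\in\cG$.

\subsubsection*{Step 2: From stars to chains}
Fix a general star $\sigma$. By symmetry, each $(P(\sigma),u_i)$ is a general point of $\cI$. So $\cG$ is smooth at $P(\sigma)$, and $\cI\to\cG$ is smooth at these $k$ points.

Near each point $u_i$ of $\sigma$, choose a nowhere vanishing holomorphic vector field on $U$ tangent to the fibers of $\pi$. For a chain near $\sigma$, let $t_i$ be the small complex time in which its flow takes $u_i$ to $u_i'$. Then $\tau=(t_1,\dots,t_k)$ is a submersion from a neighborhood of $\sigma$ in $\Ch_k$ to $\CC^k$. Its zero fiber consists of the stars.

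Let $M$ be the germ at $(\sigma,P(\sigma),\dots,P(\sigma))$ of the space of tuples $(c,P_0,\dots,P_k)$ such that
\begin{itemize}
\item $c=(u_1,u_1',\dots,u_k,u_k')$ is a chain,
\item $(P_{i-1},u_i)\in\cI$ for $1\leq i\leq k$, and
\item $P_i$ is the transport of $P_{i-1}$ from $u_i$ to $u_i'$.
\end{itemize}
A point of $M$ is built as follows. Choose $\tau$ and $P_0\in\cG$, and then choose $u_1$ in the fiber of $\cI\to\cG$ over $P_0$. This determines $u_1'$ and $P_1$, and $P_1\in\cG$ by Step~1. Then choose $u_2$ in the fiber over $P_1$, and continue. Thus $M$ is smooth and $\tau:M\to\CC^k$ is a submersion.

Over $\tau=0$, the projection $M\to\Ch_k$ has the section $\sigma'\mapsto(\sigma',P(\sigma'),\dots,P(\sigma'))$. The image of its differential therefore contains $\ker d\tau$ and maps onto $\CC^k$. So the projection is a submersion, and its image contains a neighborhood of $\sigma$.

For a general chain in this neighborhood, Lemma~\ref{lem:tangent} gives $T_{x_k}\loc^k(x_0)\subset P_k$, since transport preserves inclusions. Hence $d_k\leq s_k$. By Fact~\ref{fact:HK}, we have $d_k=s_k$, and $S^{k-1}\cC_x$ is a component of $\cC^k_x$. It also follows that
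\begin{equation}\label{eq:gauss}
T_{x_k}\loc^k(x_0)\in\cG .
\end{equation}
This is an algebraic condition, so it holds for a general chain in $\Ch_k$.

\subsubsection*{Step 3: Dual varieties}
Let $Y=\loc^k(x)$, and let $T$ be a component of its affine tangent cone at $x$. The tangent space of $T$ at a general point is a limit of tangent spaces of $Y$ at points tending to $x$. This is well known, see \cite{LT}, and we recall the reason.

In coordinates centered at $x$, normalize the closure of $\{(y,\epsilon):\epsilon\neq0,\ \epsilon y\in Y\}$. Over a general point of $T\times\{0\}$, the normalization is smooth. It has coordinates $(s,\zeta)$ there such that $\epsilon=s^m$ and $\zeta\mapsto y(0,\zeta)$ is a chart of $T$. For small $s\neq0$, the map $\zeta\mapsto s^my(s,\zeta)$ is an immersion into $Y$ of full dimension. As $s\to0$, its points tend to $x$ and its tangent spaces tend to those of $T$.

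By \eqref{eq:gauss}, the general tangent space of $T$ thus lies in $\cG_x$. Every hyperplane that contains it belongs to the dual of $S^{k-1}\cC_x$. So the dual of $\cC_x^k$ is contained in the dual of $S^{k-1}\cC_x$. The opposite inclusion holds because $S^{k-1}\cC_x$ is a component of $\cC^k_x$. \qed

\subsection{Proof of Theorem~\ref{thm:bracket}(3)}

Suppose that $d_k=s_k$. Then $b_k=0$ by (1). Since $F_w$ is irreducible, $\Phi_w$ is constant. Exchanging $z_1$ and $z_2$ preserves $F_w$ and changes $\Phi_w$ by the class of $2\beta(z_1,z_2)$. Hence $\beta_k=0$. The converse is (2). \qed

\section{Examples}

\subsection{Hermitian symmetric spaces and contact manifolds}

Suppose that for general $x$, some automorphism of $X$ preserves $\cK$, fixes $x$, and acts on $T_xX$ by a scalar $\lambda\neq1$. Then $\lambda\beta=\lambda^2\beta$, so $\beta_2=0$ and $d_k=s_k$ for all $k$. For Hermitian symmetric spaces, this recovers the equality of dimensions in \cite[sect.~6.2]{HK} without a case analysis.

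Now let $X$ be one of the homogeneous contact manifolds of \cite[sect.~6.3]{HK}. There $\Sigma^2_x=\Sigma^3_x$ is the contact hyperplane $D_x$. Modulo $D_x$, the bracket $\beta$ is the Levi form $\theta$, and $\theta(z,T_z)=0$ by \cite{HM}. A tangent vector to $F_w$ for $k=3$ is a triple $w_i\in T_{z_i}$ with sum zero, and $d\Phi_w$ takes the value $2\theta(w_1,z_2)$ on it. Since $T_{z_2}+T_{z_3}=D_x$, we may take $w_1=z_1$, and the value is then nonzero. So $b_3=1$, and Theorem~\ref{thm:bracket}(1) gives the exact value $d_3=n$.

\subsection{Subspaces isotropic for several skew forms}

We prove Theorem~\ref{thm:sharp}(2), which includes (1) for $k\geq4$. Put $r=k-1\geq3$. Let $A$ and $V$ be vector spaces of dimensions $a\geq r^2$ and $N$, where $N$ is sufficiently large in terms of $a$ and $r$. Let $\theta:\bigwedge^2V\to A$ be a general linear map, and set
$$
X=\{W\in\Gr(r,V):\theta|_W=0\}.
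$$
Such varieties are classical, see \cite{BGH}. As the zero locus of a general section of a globally generated bundle, $X$ is smooth. By adjunction, $-K_X=\mathcal O_X(N-a(r-1))$ is ample.

\subsubsection*{Regular tuples}
Call $(v_1,\dots,v_l)\in V^l$ \emph{regular} if the map $V\to A^l$, $v\mapsto(\theta(v,v_i))_i$, is surjective. Regular tuples are linearly independent.

Every form $\lambda\circ\theta$ with $0\neq\lambda\in A^\vee$ has rank at least $\rho=2\lfloor N/(2a)\rfloor$. Indeed, this condition on $\theta$ is open, and it holds when the $a$ components of $\theta$ are symplectic forms on independent blocks. A tuple is not regular if and only if $\sum\lambda_i\theta(\cdot,v_i)=0$ for some nonzero $(\lambda_i)\in(A^\vee)^l$. Such tuples therefore have codimension at least $\rho-al$. We choose $N$ so large that $\rho-al>a\binom l2$ for all $l\leq3r$.

Let $E$ be a graph on $l\leq3r$ vertices, with $|E|$ edges. Let $M_E$ be the set of regular tuples with $\theta(v_i,v_j)=0$ for all edges $ij$. Every component of the zero set of these equations in $V^l$ has codimension at most $a|E|$. So $M_E$ is dense in this zero set, and in particular nonempty. If $E'$ is obtained by deleting a vertex, then $M_E$ is open in a vector bundle over $M_{E'}$. By induction:
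\begin{itemize}
\item[$(*)$] $M_E$ is irreducible of dimension $lN-a|E|$, and it dominates $M_{E'}$ for every induced subgraph $E'$.
\end{itemize}
The complete graph on $r$ vertices shows that $X$ is irreducible and that a general $W\in X$ has a regular basis.

\subsubsection*{The variety of minimal rational tangents}
For general $W$, the map $V/W\to W^\vee\otimes A$ induced by $\theta$ is surjective. Let $R$ be its kernel, and choose a splitting. Differentiating the equations of $X$ gives
$$
T_WX=(W^\vee\otimes R)\oplus(\Sym^2W^\vee\otimes A).
$$
The line in $\Gr(r,V)$ with direction $\phi\otimes v\in W^\vee\otimes V/W$ lies in $X$ if and only if $\theta(v,\ker\phi)=0$. The directions of the lines through $W$ thus form the cone
$$
\hC_W=\{(\phi\otimes y,\ \phi^2\otimes e):\phi\in W^\vee,\ y\in R,\ e\in A\}.
$$
Its projectivization is a projective subbundle, over $\P(W^\vee)$, of the Segre variety. It is smooth and irreducible, and it spans $\P(T_WX)$. So there is a unique dominating family $\cK$ of lines, and it satisfies Assumption~\ref{ass}.

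Take $r$ general points of $\hC_W$, given by $(\phi_i,y_i,e_i)$. The $\phi_i$ form a basis of $W^\vee$. A tangent vector at the $i$-th point has the form
$$
(\phi_i\otimes y_i'+\phi_i'\otimes y_i,\ \phi_i^2\otimes e_i'+2\phi_i\phi_i'\otimes e_i),\qquad \phi_i'=\sum_{j\neq i}c_{ij}\phi_j .
$$
Suppose that $r$ such vectors have sum zero. The coefficient of $\phi_i\phi_j$ gives $c_{ij}e_i+c_{ji}e_j=0$, so all $c_{ij}$ vanish. Then all $y_i'$ and $e_i'$ vanish too. Hence $s_r=r(p+1)$.

The projection of $\hC_W$ to $\Sym^2W^\vee\otimes A$ has dimension $r+a-1$. Therefore
\begin{equation}\label{eq:secant}
n-s_{r+1}\geq a\binom{r+1}2-(r+1)(r+a-1).
\end{equation}
This projection consists of matrices of rank at most one and size $\binom{r+1}2\times a$. Since $a\geq\binom{r+1}2$, we get $s_j<n$ for $j<\binom{r+1}2=\binom k2$.

\subsubsection*{Chains of lines}
Let $r\leq j\leq2r-1$. Let $E$ be the graph on $\{1,\dots,r+j\}$ in which two vertices are joined if they differ by less than $r$. A point of $M_E$ gives subspaces
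$$
W_i=\langle v_{i+1},\dots,v_{i+r}\rangle\in X\qquad(0\leq i\leq j).
$$
The points $W_{i-1}$ and $W_i$ are joined by the line of subspaces $\langle sv_i+tv_{i+r},v_{i+1},\dots,v_{i+r-1}\rangle$, which lies in $X$. By $(*)$, each $W_i$ is a general point of $X$ if the tuple is general. Lines through general points are standard \cite[Lemma~4.9]{HK}. So we obtain a chain in $\Ch_j$, and $(W_0,W_j)\in R_j$.

There are $\binom{2r-j}2$ edges between the first $r$ and the last $r$ vertices. By $(*)$, the resulting pairs of bases have codimension $a\binom{2r-j}2$ among all pairs of bases of points of $X$. Hence
$$
n-d_j\leq a\binom{2r-j}2 .
$$
For $j=r+1$, this and \eqref{eq:secant} yield
$$
d_{r+1}-s_{r+1}\geq a(r-2)-r^2+1 .
$$
The right-hand side is positive and tends to infinity with $a$.

For $j=2r-1=2k-3$ we get $d_j=n$. Since $\cK$ is proper, any two points of $X$ are then joined by a chain of $\cK$-lines. By \cite[IV.3.13.3]{Ko}, the class of these lines spans the numerical classes of curves on $X$. So $X$ has Picard number one. \qed

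\subsection{Chains of three curves}

The last two constructions use the following observation.

\begin{lem}\label{lem:recognize}
Let $\mathcal F$ be an irreducible dominating family of rational curves $C$ on a projective manifold $X$. Suppose that for general $x$, the members through $x$ form a compact irreducible family $\mathcal F_x$ of dimension $-K_X\cdot C-2$. Then $\mathcal F$ is dense in a component $\cK$ that satisfies Assumption~\ref{ass}, and $\cK_x=\mathcal F_x$.
\end{lem}

\begin{proof}
A component $\cK$ containing $\mathcal F$ is dominating, so its general member is free. Hence $\dim\cK=-K_X\cdot C+n-3=\dim\mathcal F$. So $\mathcal F$ is dense in $\cK$, and $\mathcal F_x$ is dense in $\cK_x$ for general $x$. Being compact, it equals $\cK_x$.
\end{proof}

We now prove Theorem~\ref{thm:sharp}(1) for $k=3$. The construction is a variant of Hwang's partial completions of Heisenberg groups \cite{Hw21}.

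Let $V=\CC^5\otimes\CC^4$. Let $Z=\P^4\times Q\subset\P(V)$, where $Q\subset\P^3$ is the quadric of a nondegenerate symmetric form $\kappa$. Then $Z$ is smooth and nondegenerate, of dimension $p=6$, and $n=\dim V=20$. Write $\widehat Z$ for its cone and $T_z$ for the tangent spaces of $\widehat Z$.

Let $\theta_0$ be a skew form of rank two on $\CC^5$, and put $\theta=\theta_0\otimes\kappa$. This is a skew form on $V$, and $\theta(z,T_z)=0$ for $0\neq z\in\widehat Z$. Choose a matrix $c\in\ker\theta_0\otimes\CC^4$ of rank three. Then $c\in\ker\theta$ and $[c]\notin S^1Z$.

Write $\P^n=V\cup\P(V)$. The set
$$
Z'=\{[z+\lambda c]:0\neq z\in\widehat Z,\ \lambda\in\CC\}\subset\P(V)
$$
is a closed submanifold of $\P^n\setminus\{[c]\}$ of dimension $p+1$. Blow it up and remove the strict transform of $\P(V)$. The result is a manifold $V\cup E$, where $E$ is what remains of the exceptional divisor. The points of $E$ over $[z+\lambda c]$ are the classes in $V/(T_z+\CC c)$. The line $x+\CC(z+\lambda c)$ meets $E$ transversally at the class of $x$.

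Since $\theta(T_z+\CC c,z)=0$, the equation $\lambda=\theta(x,z)$ defines a smooth divisor in $E$. Blow up $V\cup E$ along it, and let $X$ be a smooth projective compactification of the result.

Consider the strict transforms of the lines $x+\CC v_z(x)$, where
$$
v_z(x)=z+\theta(x,z)c,\qquad 0\neq z\in\widehat Z .
$$
The vector field $v_z$ is constant along such a line. Each line meets both centers once, transversally to the divisor at infinity. Its anticanonical degree on $X$ is therefore $(n+1)-(n-p-2)-1=p+2$. The curves through a point $x\in V$ are parametrized by $Z$, so Lemma~\ref{lem:recognize} applies. The linear automorphism $z\mapsto v_z(x)$ of $V$ fixes $c$ and identifies $Z$ with $\cC_x$.

A general matrix of rank two is a sum of two elements of $\widehat Z$ in finitely many ways, so $s_2=14=2(p+1)$. A general matrix $w$ of rank three determines a plane in $\P^3$, which meets $Q$ in a smooth conic. The expressions of $w$ as a sum of three elements of $\widehat Z$ correspond to the ordered triples of distinct points on this conic. Thus $\Sigma^3_x$ is identified with the variety of matrices of rank at most three, and the general fiber of $\alpha_3$ is irreducible.

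The tangent space $T_w\Sigma_x^3$ consists of the matrices that map $\ker w$ into $\operatorname{im}w$. It does not contain $c$ for general $w$. Since
$$
[v_{z_1},v_{z_2}]=2\theta(z_1,z_2)\,c ,
$$
we have $\beta_3\neq0$. Theorem~\ref{thm:bracket}(3) gives $d_3>s_3$. \qed

\subsection{A reducible tangent cone}

We prove Theorem~\ref{thm:sharp}(3). Let $g$ be an involution of $\CC^8$ whose eigenspaces $V_+$ and $V_-$ have dimensions $5$ and $3$. Let $X$ be a resolution of $\Gr(4,8)/g$ that is an isomorphism over the smooth locus.

For general $W\in\Gr(4,8)$, the space $W\cap gW=(W\cap V_+)\oplus(W\cap V_-)$ has dimension one. If a line through $W$ contained a fixed point $W'$ of $g$, then $W$ and $gW$ would both meet $W'$ in dimension at least three. This would give $\dim (W\cap gW)\geq2$. So the quotient map is \'etale along every line through $W$. No such line contains $gW$, so these lines map birationally onto distinct curves.

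Lemma~\ref{lem:recognize} therefore applies to the images of general lines. At the image $x$ of $W$, the variety $\cC_x$ is the Segre variety $\P^3\times\P^3$. Thus $\delta=2$, and $S^2\cC_x$ is the determinantal quartic.

On the Grassmannian, $\loc^3(W)$ is the Schubert divisor $\{W':W\cap W'\neq0\}$. Its tangent cone at $W$ is the determinantal quartic, and it is smooth where $\dim (W\cap W')=1$. Near $W$, the preimage of $\loc^3(x)$ is $\loc^3(W)\cup\loc^3(gW)$. The second divisor passes through $W$ and is smooth there. Hence $\cC^3_x$ is the union of $S^2\cC_x$ and a hyperplane. \qed

\end{document}
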